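\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\hX{{\widehat X}}
\newcommand\hD{{\widehat D}}
\newcommand\tG{{\widetilde G}}
\newcommand\tT{{\widetilde T}}
\newcommand\eps{\varepsilon}
\newcommand\aff{\operatorname{aff}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\wt{\operatorname{wt}}

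\title[Log homogeneous varieties in arbitrary characteristic]
{Dolbeault cohomology of log homogeneous varieties
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a log homogeneous variety over an algebraically closed
field of any characteristic, and $L$ a nef line bundle on $X$. We
prove that $H^i(X,L\otimes\Omega_X^j)=0$ for $i>j+d(L)$, where $d(L)$
is an explicit integer, at most the irregularity of $X$, and zero if
$L$ is big. This bound is attained in every nef class. The result also
holds with logarithmic poles and fractional twists along the boundary.
It extends a theorem of Brion to all characteristics, and removes the
rank of $X$ from his bound.
\end{abstract}

\maketitle

\section*{Introduction}

For a nef line bundle $L$ on a complex flag variety $X$, the groups
$H^i(X,L\otimes\Omega_X^j)$ vanish when $i>j$. This theorem of Broer
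\cite{Bro93,Bro97} has a toric analogue, due to Mavlyutov \cite{Ma08}.
Both kinds of varieties are \emph{log homogeneous} in the sense of
\cite{Bri07}: they carry a normal crossing divisor $D$, and an action
of a connected algebraic group $G$ whose Lie algebra generates
$T_X(-\log D)$. For any complete log homogeneous variety over $\bC$,
Brion proved in \cite[Thm.~3.4.5]{Bri09} that
$$
H^i(X,L\otimes\Omega_X^j)=0 \qquad (L \text{ nef},\ i>j+q+r),
$$
and that $i>j$ suffices if $L$ is ample. Here $q$ is the dimension of
the Albanese variety, and $r$ is the codimension of the closed orbits.

\medskip

The proof in \cite{Bri09} rests on Koll\'ar's torsion-freeness theorem,
and so requires characteristic zero. In characteristic $p>0$, Broer's
theorem was obtained by Kumar, Lauritzen and Thomsen \cite{KLT99} for
full flag varieties and good primes $p$, by Frobenius splitting. For
$j=0$, vanishing theorems are known for flag varieties \cite{Ke76},
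for wonderful compactifications of groups \cite{St87}, and for several
other classes of spherical varieties (see \cite{BK05,Ta18}).

\medskip

We remove the restriction on the characteristic, and obtain the exact
bound. Let $d(L)$ be $q$ minus the dimension of the $G$-orbit of $L$
in the Picard scheme. Our main result (Theorem~\ref{thm:main}) states
that \emph{for any nef line bundle $L$ on a log homogeneous variety
$X$, in any characteristic,}
$$
H^i(X,L\otimes\Omega_X^j)=0 \qquad \big(i>j+d(L)\big),
$$
\emph{while $H^{d(L)}(X,L\otimes P)\neq0$ for some algebraically
trivial line bundle $P$.} In particular, the vanishing holds for all
$i>j$ if $G$ is linear, or if $L$ is nef and big. No prime is excluded,
and $G$ need not be reductive. One may also allow logarithmic poles
along any subdivisor $D'$ of $D$, and assume only that $L+\Theta$ is
nef for a $\bQ$-divisor $\Theta$ supported on $D'$ with coefficients
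in $[0,1)$.

\medskip

These fractional twists make an induction possible. Suppose that $G$
is linear and $L+\Theta$ is ample. By the theory of instability
\cite{Ke78a,RR84}, after blowing up we may write $L+\Theta=\pi^*N+E$,
where $\pi$ maps $X$ to a flag variety, $N$ is nef, and $E$ is
effective and supported on $D$. We then subtract $E$ continuously. The
integral part changes at finitely many moments, and each change is
measured on a component of $D$, where induction applies. At the end,
a computation of torus weights reduces the problem to the flag variety.

\medskip

Thus we need Broer's theorem in all characteristics. We obtain it by
running the same process on the wonderful compactification of an
adjoint group. There, every flag variety that occurs is a square
$F\times F$, so the largest value of $i-j$ that it contributes is
even. Hence these top contributions cannot cancel each other, and
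Serre vanishing on the compactification forces the vanishing on $F$.

\medskip

Several ingredients come from earlier work. Filtrations along the
boundary of the wonderful compactification appear in
\cite{DP83,St87,BP00}, and the use of local cohomology along cells
goes back to Kempf \cite{Ke78b} (see also \cite{Tc02}). The induction
by residues and the reduction to linear groups through the Albanese
morphism follow \cite{Bri07,Bri09}.

\bigskip

\noindent
{\bf Notation.}
We work over an algebraically closed field $k$ of arbitrary
characteristic. Algebraic groups are smooth, and so are parabolic
subgroups. A \emph{flag variety} of a connected linear algebraic group
is its quotient by a parabolic subgroup; it may be a point.

\medskip

A \emph{pair} $(X,D)$ consists of a complete nonsingular variety and a
reduced divisor with simple normal crossings, possibly zero. We put
$X_0:=X\setminus D$. For a component $S$ of $D$, we put
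$D_S:=(D-S)|_S$. A \emph{$G$-pair} is a pair with an action of $G$
preserving $D$. It is \emph{homogeneous} if $G$ is connected and the
map $\cO_X\otimes\fg\to T_X(-\log D)$ is surjective, where $\fg$ is
the Lie algebra of $G$. Each $(S,D_S)$ is then homogeneous as well.

\medskip

We write $\Pic(X)_{\bQ}$ additively. The notation $\Theta\in[0,1)^D$
means that $\Theta$ is a $\bQ$-divisor supported on $D$ with
coefficients in $[0,1)$, and likewise for other intervals. For a line
bundle $L$, we set
$$
t(X,D;L):=\max\big\{\,i-j \;\big|\;
H^i\big(X,L\otimes\Omega_X^j(\log D)\big)\neq0\,\big\}.
$$
This is $-\infty$ if all these groups vanish. We regard $-\infty$ as
even.

\section{Logarithmic Dolbeault cohomology}

\subsection{Restriction and birational morphisms}

Let $(X,D)$ be a pair and $S$ a component of $D$. The residue along
$S$ gives exact sequences
\begin{equation}\label{eqn:res}
0\to\Omega_X^j\big(\log(D-S)\big)\to\Omega_X^j(\log D)
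\to\Omega_S^{j-1}(\log D_S)\to0,
\end{equation}
\begin{equation}\label{eqn:resS}
0\to\Omega_S^j(\log D_S)\to\Omega_X^j(\log D)|_S
\to\Omega_S^{j-1}(\log D_S)\to0.
\end{equation}

\begin{lemma}\label{lem:res}
Let $L$ be a line bundle on $X$, and $c:=t(S,D_S;L)$.

\smallskip\noindent
{\rm (i)} $t(X,D-S;L)\leq\max\big(t(X,D;L),\,c\big)$.

\smallskip\noindent
{\rm (ii)} $t(X,D;L(-S))\leq\max\big(t(X,D;L),\,c+1\big)$.

\smallskip\noindent
{\rm (iii)} $t(X,D;L)\leq\max\big(t(X,D;L(-S)),\,c\big)$, with equality
if both numbers on the right are even.
\end{lemma}

\begin{proof}
Assertion (i) follows from (\ref{eqn:res}). Put
$\cF^j:=L\otimes\Omega_X^j(\log D)$. By (\ref{eqn:resS}), we have
$H^i(S,\cF^j|_S)=0$ for $i-j>c$. If $c$ is finite, take the smallest
$j$ such that $H^{j+c}\big(S,L\otimes\Omega_S^j(\log D_S)\big)\neq0$.
By (\ref{eqn:resS}) and minimality, this group injects into
$H^{j+c}(S,\cF^j|_S)$. So $c$ is also the largest $i-j$ with
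$H^i(S,\cF^j|_S)\neq0$. The exact sequences
$$
0\to\cF^j(-S)\to\cF^j\to\cF^j|_S\to0
$$
now give the inequalities (ii) and (iii). They also show that (iii)
can be strict only if $t(X,D;L(-S))=c+1$ with $c$ finite.
\end{proof}

\begin{lemma}\label{lem:bir}
Let $(X,D)$ and $(\hX,\hD)$ be pairs, and $u:\hX\to X$ a birational
morphism such that $\hD$ is the reduced inverse image of $D$. Let $R$
be a divisor with $0\leq R\leq u^*D-\hD$. Then the pull-back
$$
H^i\big(X,L\otimes\Omega_X^j(\log D)\big)\to
H^i\big(\hX,(u^*L)(R)\otimes\Omega_{\hX}^j(\log\hD)\big)
$$
is injective for every line bundle $L$ and all $i,j$.
\end{lemma}

\begin{proof}
Let $n:=\dim X$ and let $\xi\neq0$ lie in the source. By Serre duality
there is
$\eta\in H^{n-i}\big(X,L^{-1}(-D)\otimes\Omega_X^{n-j}(\log D)\big)$
with $\xi\cup\eta\neq0$ in $H^n(X,\omega_X)$. Since
$u^*D\geq R+\hD$, we may pull $\eta$ back to a class with coefficients
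in $(u^*L^{-1})(-R-\hD)\otimes\Omega_{\hX}^{n-j}(\log\hD)$. Then
$u^*\xi\cup u^*\eta=u^*(\xi\cup\eta)$. This is non-zero, because
$H^n(X,\omega_X)$ and $H^n(\hX,\omega_{\hX})$ are lines, spanned by the
class of a point over which $u$ is an isomorphism.
\end{proof}

\subsection{Subtracting a boundary divisor}

\begin{lemma}\label{lem:chain}
Let $(X,D)$ be a projective pair, $L$ a line bundle,
$\Theta\in[0,1)^D$, $\Gamma\in\Pic(X)_{\bQ}$, and $E$ an effective
$\bQ$-divisor supported on $D$. Assume that $\cA:=L+\Theta+\Gamma$ is
ample and $\cA-E$ is nef. Then there is a chain
$$
L=L_0\supset L_1\supset\cdots\supset L_m=L(\lfloor\Theta-E\rfloor)
$$
with the following properties for each $l<m$. We have
$L_{l+1}=L_l(-S_l)$ for a component $S_l$ of $D$, and
$L_l+\Theta_l+\Gamma$ is ample for some $\Theta_l\in[0,1]^{D-S_l}$.
\end{lemma}

\begin{proof}
Let $\tau$ increase through $[0,1)$. Whenever a component $S$ of $E$
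has an integral coefficient in $\Theta-\tau E$, twist the current line
bundle by $-S$. If this happens for several components at the same
$\tau$, treat them one after the other. The process ends with
$L(\lfloor\Theta-E\rfloor)$. Suppose that $L_l=L(R)$ is about to be
twisted by $-S_l$ at time $\tau$. Then $\Theta_l:=\Theta-\tau E-R$ has
coefficients in $[0,1]$, and coefficient $0$ along $S_l$. Moreover,
$L_l+\Theta_l+\Gamma=(1-\tau)\cA+\tau(\cA-E)$ is ample.
\end{proof}

\subsection{Torus actions with finitely many fixed points}

Let $T$ be a torus and $(X,D)$ a projective $T$-pair with $X^T$ finite.
For a linearised line bundle $L$ and $x\in X^T$, let $\wt_x(L)$ be the
weight of the fibre at $x$. We extend this notation by linearity,
giving divisors supported on $D$ their natural linearisation.

\begin{lemma}\label{lem:weights}
Let $\Theta\in[0,1)^D$, and let $\Pi$ be the convex hull of the points
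$\wt_x(L+\Theta)$, $x\in X^T$. Then every weight $\mu$ of
$H^i\big(X,L\otimes\Omega_X^j(\log D)\big)$ lies in $\Pi$. If $\mu$ is
an extreme point of $\Pi$, then $i\leq j$.
\end{lemma}

\begin{proof}
Put $\cF:=L\otimes\Omega_X^j(\log D)$. Let $\lambda$ be any
one-parameter subgroup with $X^{\lambda}=X^T$; this excludes only
finitely many hyperplanes. The cells
$$
C_x:=\{y\in X\mid \lim_{z\to\infty}\lambda(z)y=x\}\qquad(x\in X^T)
$$
are $T$-stable affine spaces, and they are the successive differences
of a filtration of $X$ by closed subsets \cite{Bi73,Bi76}. Hence $\mu$
is a weight of some local cohomology module $H^i_{C_x}(\cF)$.

Choose local coordinates $z_1,\ldots,z_n$ at $x$ which are
eigenvectors, of weights $w_1,\ldots,w_n$, and which include equations
of the components of $D$ through $x$. Call an index $a$ positive or
negative according to the sign of $\langle w_a,\lambda\rangle$. The
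conormal space of $C_x$ at $x$ is spanned by the $z_a$ with $a$
negative.

Since $C_x$ is nonsingular and affine, the non-vanishing of
$H^i_{C_x}(\cF)$ implies that $i$ is the codimension of $C_x$, that
is, the number of negative indices. Filter this module by the order of
poles along $C_x$, and expand at $x$. We see that its weights are
among those of the expressions $z_1^{m_1}\cdots z_n^{m_n}\otimes v$,
where $v$ is an eigenvector in the fibre of $\cF$ at $x$, and where
$m_a\geq0$ for $a$ positive, $m_a\leq-1$ for $a$ negative. Therefore
$$
\mu-\wt_x(L+\Theta)=\sum_a(m_a+\theta_a+e_a)\,w_a.
$$
Here $\theta_a$ is the coefficient of $\Theta$ along $z_a=0$, and
$e_a\in\{0,1\}$ equals $1$ for at most $j$ indices. If $z_a$ defines a
component of $D$, then $e_a=0$, because $dz_a/z_a$ has weight zero.
Otherwise $\theta_a=0$.

It follows that each term of the sum is non-negative on $\lambda$. If
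$i>j$, some negative index has $e_a=0$, and its term is positive on
$\lambda$. Thus
$\langle\mu,\lambda\rangle\geq\min_{\Pi}\langle\,\cdot\,,\lambda\rangle$,
with strict inequality if $i>j$. Letting $\lambda$ vary, we obtain
both assertions.
\end{proof}

\subsection{Fibrations over flag varieties}

Let $G$ be a connected linear algebraic group with maximal torus $T$.
Fix a central isogeny $\tG\to G$ with $\Pic(\tG)=0$, so that every line
bundle on a nonsingular $G$-variety can be $\tG$-linearised. Let $\tT$
be the maximal torus of $\tG$ over $T$, and choose a Euclidean norm on
its rational characters, invariant under the Weyl group. Fix $\eps_0>0$
such that non-zero characters have norm at least $2\eps_0$, and such
that $|\langle\gamma,\alpha^{\vee}\rangle|<1$ for all coroots
$\alpha^{\vee}$ whenever $\|\gamma\|<\eps_0$.

On a flag variety $F$, the weights of a linearised class
$\Gamma\in\Pic(F)_{\bQ}$ at the fixed points form one orbit of the
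Weyl group. We denote their common norm by $\|\Gamma\|$. We say that
$\Gamma$ is \emph{small} if $\|\Gamma\|<\eps_0$ for some linearisation.
Small classes will serve to pass from ample to nef line bundles.

\begin{proposition}\label{prop:fib}
Let $(X,D)$ be a projective $G$-pair with $X^T$ finite, and let
$\pi:X\to F$, $\pi':X\to F'$ be equivariant morphisms to flag
varieties. Let $L$ be a $\tG$-linearised line bundle such that
$$
L+\Theta+\pi'^*\Gamma=\pi^*N \quad\text{in }\Pic(X)_{\bQ},
$$
where $\Theta\in[0,1)^D$, the class $\Gamma$ is small, and the class
$N$ is nef. If $H^i\big(X,L\otimes\Omega_X^j(\log D)\big)\neq0$, then
$$
H^{i-b}(F,M\otimes\Omega_F^{j-a})\neq0
$$
for some integers $0\leq b\leq a$ and some nef line bundle $M$ on $F$,
which is an equivariant subquotient of
$\cE^{a,b}:=R^b\pi_*\big(L\otimes\Omega_{X/F}^a(\log D)\big)$.
If $\Gamma=0$, then $M=N$.
\end{proposition}

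\begin{proof}
Linearise $\Gamma$ so that $\rho:=\|\Gamma\|<\eps_0$, and $N$ so that
the given equality is equivariant. Let $Y$ be the fibre of $\pi$ at a
$T$-fixed point $o$, and $\nu:=\wt_o(N)$. Locally over $F$, the pair
$(X,D)$ is a product with fibre $(Y,D|_Y)$. So $\cE^{a,b}$ is the
homogeneous bundle with fibre
$H^b\big(Y,L\otimes\Omega_Y^a(\log D|_Y)\big)$, and $\Omega_X^j(\log D)$
has a filtration with quotients
$\pi^*\Omega_F^{j-a}\otimes\Omega_{X/F}^a(\log D)$. By the Leray
spectral sequence,
\begin{equation}\label{eqn:leray}
H^{i-b}(F,\cE^{a,b}\otimes\Omega_F^{j-a})\neq0
\quad\text{for some } a,b.
\end{equation}

The weights of $L+\Theta$ at the points of $Y^T$ lie on the sphere
with centre $\nu$ and radius $\rho$. By Lemma~\ref{lem:weights}, all
weights of the fibres at $o$ of the $\cE^{a,b}$ lie in the
corresponding closed ball. This ball contains only one character
$\mu$. Hence all the $\cE^{a,b}$ are iterated extensions of a single
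homogeneous line bundle $M$, of weight $\mu$ at $o$. On each Schubert
curve the degrees of $M$ and $N$ differ by less than $1$, so $M$ is
nef. If $\Gamma=0$, we may take $\rho=0$, and then $M=N$.

It remains to show that $\cE^{a,b}=0$ for $b>a$. By
Lemma~\ref{lem:weights}, it suffices to prove that
$\|\nu-\mu\|=\rho$. Put $L':=L\otimes\pi^*M^{-1}$. If $(a,b)$ is
lexicographically minimal with $\cE^{a,b}\neq0$, then
$$
H^b\big(X,L'\otimes\Omega_X^a(\log D)\big)
=H^0(F,\cE^{a,b}\otimes M^{-1})\neq0.
$$
Apply (\ref{eqn:leray}) to $L'$ and $\pi'$. It shows that $L'$ has a
non-zero logarithmic Dolbeault group on the fibre of $\pi'$ at a fixed
point $o'$. Let $\mu'$ be a weight of that group, and
$\gamma:=\wt_{o'}(\Gamma)$. Since $L'+\Theta=\pi^*(N-M)-\pi'^*\Gamma$,
Lemma~\ref{lem:weights} gives
$$
\|\mu'+\gamma\|\leq\|\nu-\mu\|\leq\rho=\|\gamma\|.
$$
Thus $\|\mu'\|<2\eps_0$. So $\mu'=0$, and equality holds throughout.
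\end{proof}

\section{Geometry of homogeneous pairs}

In this section, $(X,D)$ is homogeneous under a connected linear
algebraic group $G$ with maximal torus $T$.

\subsection{Fixed points}

Let $x$ lie on exactly $m$ components of $D$, with intersection
$\Sigma$. The fibre of $T_X(-\log D)$ at $x$ is an extension
\begin{equation}\label{eqn:fibre}
0\to k^m\to T_X(-\log D)\otimes k(x)\to T_x\Sigma\to0.
\end{equation}
As in \cite[Prop.~2.1.2]{Bri07}, homogeneity implies that the orbit
map $G\to\Sigma$ is smooth, so that the isotropy group scheme $G_x$ is
smooth. It also implies that the homomorphism $G_x\to\bG_m^m$, given
by the normal lines to the $m$ components, has surjective
differential.

\begin{lemma}\label{lem:fix}
The set $X^T$ is finite.
\end{lemma}

\begin{proof}
The centraliser of $T$ in $G$ is $T\times U$, with $U$ connected and
unipotent, and its Lie algebra is $\fg^T$. Each connected component of
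$X^T$ contains a point $x$ fixed by $T\times U$. Now $\fg^T$ maps onto
the $T$-invariants in the middle term of (\ref{eqn:fibre}), and its
image lies in $k^m$, on which $T$ acts trivially. Hence
$(T_x\Sigma)^T=0$, and $T\times U\to\bG_m^m$ is surjective. The latter
map is trivial on $U$, so $T$ acts non-trivially on each normal line.
Thus $(T_xX)^T=0$, and $x$ is isolated in $X^T$.
\end{proof}

\subsection{Toroidal modifications}

Blow up a connected component of an intersection of components of $D$,
and replace $D$ with its reduced inverse image. A composite
$u:(\hX,\hD)\to(X,D)$ of such operations will be called a
\emph{toroidal modification}. We have
$T_{\hX}(-\log\hD)=u^*T_X(-\log D)$, so $(\hX,\hD)$ is homogeneous.

\begin{lemma}\label{lem:mod}
Any equivariant rational map from $X$ to a complete $G$-variety $Z$
becomes a morphism on some toroidal modification $\hX$. Also, $X$ has
a toroidal modification which is a projective variety.
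\end{lemma}

\begin{proof}
We may assume that the map is dominant. By the equivariant Chow lemma
\cite{Su74}, we may then assume that $Z\subset\bP(V)$ for a $G$-module
$V$. We must make the base ideal $\cJ$, which is $G$-stable,
invertible.

We claim that $\cJ$ is locally a sum of ideals $\cO_X(-R)$, with $R$
supported on $D$. Given $x$ as above, choose a torus $T_1\subset G_x$
which maps onto $\bG_m^m$. Choose local coordinates $z_1,\ldots,z_n$
at $x$ which are $T_1$-eigenvectors, with $D$ given by
$z_1\cdots z_m=0$. Let $W$ be the slice $z_{m+1}=\cdots=z_n=0$. The
weights of $z_1,\ldots,z_m$ are linearly independent, so $\cJ$
generates a monomial ideal in
$\widehat{\cO}_{W,x}=k[[z_1,\ldots,z_m]]$. Let $\cJ'$ be the sum of
the ideals $\cO_X(-R)$ attached to its monomial generators. Then $\cJ$
and $\cJ'$ are $G$-stable and agree on $W$ near $x$. Since
$G\times W\to X$ is smooth at $(e,x)$, they agree near $x$. This
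proves the claim.

Finitely many divisors $R$ suffice to cover $X$. So it is enough to
make any two of them locally comparable, which is done by Goward's
algorithm \cite{Go05}. Write their difference as $\sum a_SS$, and
consider the intersecting components $S,S'$ with $a_Sa_{S'}<0$ and
$|a_S|\geq|a_{S'}|$. Blow up $S\cap S'$ for a choice where
$(|a_S|,|a_{S'}|)$ is lexicographically maximal. The exceptional
divisor has coefficient $a_S+a_{S'}$, so only smaller values are
created, and the process terminates.

For the last assertion, choose by \cite{Su74} a projective $G$-variety
$Z$ with an equivariant birational morphism to $X$, and resolve its
inverse. Since $\hX\to X$ is projective, so is $\hX\to Z$.
\end{proof}

\subsection{A decomposition of ample classes}

We shall use the following result of Kempf \cite{Ke78a} and
Ramanan--Ramanathan \cite[Prop.~1.12]{RR84}, valid in any
characteristic. \emph{Let $K$ be a semi-simple group and $v$ a non-zero
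vector in a finite-dimensional $K$-module $V$. Then there exist a
parabolic subgroup $P$ containing every element of $K(k)$ that
preserves the line $kv$, a $P$-stable subspace $V^+$ containing $v$, a
dominant character $\chi$ of $P$, and a homogeneous polynomial $h$ of
positive degree on $V^+$, such that}
$$
h(v)\neq0,\qquad h(gw)=\chi(g)h(w)\quad(g\in P,\ w\in V^+).
$$
If $v$ is semi-stable, one takes $P=K$ and $\chi=0$. Otherwise $P$ is
the instability parabolic, and $V^+$ is the smallest term containing
$v$ of the associated filtration. Dominance means that the dual of the
line bundle $K\times^Pk_{\chi}$ is nef.

\begin{proposition}\label{prop:dec}
Let $\cA\in\Pic(X)_{\bQ}$ be ample. Then there exist a toroidal
modification $u:\hX\to X$ and an equivariant morphism $\pi:\hX\to F$
to a flag variety, such that
$$
u^*\cA=\pi^*N+E,
$$
where $N\in\Pic(F)_{\bQ}$ is nef and $E$ is an effective $\bQ$-divisor
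with support $\hD$. Moreover, there is an effective divisor $C$
supported on $\hD$ such that $u^*\cA-\eps C$ is ample and $E-\eps C$
is effective, for all sufficiently small rational $\eps>0$.
\end{proposition}

\begin{proof}
It suffices to obtain the decomposition with $E$ effective and
supported on $\hD$. Indeed, applying it to $\cA-\eta D$ for a small
$\eta>0$ gives an $E$ with full support. For $C$ we then take an
effective exceptional divisor such that $-C$ is $u$-ample.

We may assume that $\cA$ is a very ample $G$-linearised line bundle.
Choose a simple submodule $V^*\subset H^0(X,\cA)$. It gives an
equivariant map $\cA^{-1}\to\cO_X\otimes V$, which vanishes nowhere on
the orbit $X_0$. Fix $x_0\in X_0$, and let $kv$ be the image of the
fibre at $x_0$.

The unipotent radical $R_u(G)$ acts trivially on $V$, and the
connected centre of $G/R_u(G)$ acts by scalars. Apply the result above
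to the derived group $K$ of $G/R_u(G)$. Let $Q\subset G$ be the
parabolic subgroup corresponding to $P$, and $F:=G/Q$. Then $Q$
preserves $V^+$, and $h$ transforms by a character of $Q$, still
denoted by $\chi$. Since $G_{x_0}$ is smooth and preserves $kv$, it is
a subgroup scheme of $Q$. This defines an equivariant morphism
$X_0\to F$. By Lemma~\ref{lem:mod}, it extends to a morphism $\pi$ on
a toroidal modification $\hX$.

The map $u^*\cA^{-1}\to\cO_{\hX}\otimes V$ takes values in the
sub-bundle $\pi^*(G\times^QV^+)$, because it does so over $X_0$.
Composing with $h$ yields a map of line bundles
$$
u^*\cA^{-\deg h}\to\pi^*(G\times^Qk_{\chi})
$$
which vanishes nowhere on $X_0$. Its divisor of zeros, divided by
$\deg h$, is the required $E$.
\end{proof}

\section{Vanishing theorems}

\subsection{Flag varieties}

Let $K$ be an adjoint semi-simple group, with opposite Borel subgroups
$B,B^-$ and set of simple roots $\Delta$. For $J\subset\Delta$, let
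$P_J\supset B$ and $P_J^-\supset B^-$ be the parabolic subgroups whose
common Levi subgroup has simple roots $J$. A weight $\chi$ orthogonal
to $J$ defines a line bundle $M_{\chi}$ on $K/P_J$, of degree
$\langle\chi,\alpha^{\vee}\rangle$ on the Schubert curve of $\alpha$.
The Chevalley involution identifies $K/P_J^-$ with $K/P_J$. Using this
identification, we put
$$
N_{\chi}:=M_{\chi}\boxtimes M_{\chi}\quad\text{on}\quad
F_J:=K/P_J\times K/P_J^-.
$$

We recall some properties of the wonderful compactification $X$ of
$K$, which hold in all characteristics (see \cite{St87,DS99} and
\cite[Sec.~6.1]{BK05}).

\smallskip\noindent
(a) $X$ is a projective $K\times K$-pair with boundary components
$D_{\alpha}$, $\alpha\in\Delta$, on which a maximal torus has finitely
many fixed points. Each $X_J:=\bigcap_{\alpha\notin J}D_{\alpha}$ is
irreducible, and $X_{\emptyset}=F_{\emptyset}$. The projection
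$F_{\emptyset}\to F_J$ extends to an equivariant morphism
$\pi_J:X_J\to F_J$.

\smallskip\noindent
(b) There is an isomorphism $\lambda\mapsto L_{\lambda}$ from the
weight lattice to $\Pic(X)$, with $L_{\alpha}=\cO_X(D_{\alpha})$. If
$\chi$ is orthogonal to $J$, then $L_{\chi}|_{X_J}=\pi_J^*N_{\chi}$.
The restriction of $L_{\lambda}$ to any $X_J$ is ample if and only if
$\lambda$ is strictly dominant.

\smallskip

Put $\partial_J:=\sum_{\alpha\in J}D_{\alpha}|_{X_J}$ and
$t_J(\lambda):=t(X_J,\partial_J;L_{\lambda})$.

\begin{lemma}\label{lem:square}
If $\chi$ is dominant and orthogonal to $J$, then
$$
t_J(\chi)=2\,t(K/P_J,0;M_{\chi}).
$$
\end{lemma}

\begin{proof}
By the K\"unneth formula, the right-hand side equals
$c:=t(F_J,0;N_{\chi})$. It is finite, since $N_{\chi}$ has non-zero
sections. Proposition~\ref{prop:fib} gives $t_J(\chi)\leq c$.

Let $j$ be minimal such that
$H^{j+c}(F_J,N_{\chi}\otimes\Omega_{F_J}^j)$ contains a class
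$\xi\neq0$. Some Schubert variety in $X_{\emptyset}$ maps birationally
onto $F_J$. Its Bott--Samelson resolution is a nonsingular projective
variety with a birational morphism to $F_J$ that factors through
$\pi_J$. By Lemma~\ref{lem:bir}, the class $\pi_J^*\xi$ is therefore
non-zero in $H^{j+c}(X_J,L_{\chi}\otimes\Omega_{X_J}^j)$.

Now allow logarithmic poles along the components of $\partial_J$, one
at a time. Suppose that $\pi_J^*\xi$ dies when $S$ is added to a
subdivisor $D'$. Then (\ref{eqn:res}) gives
$$
H^{j+c-1}\big(S,L_{\chi}\otimes\Omega_S^{j-1}(\log D'|_S)\big)\neq0.
$$
By Proposition~\ref{prop:fib} for $S\to F_J$, we obtain
$H^{j+c-1-b}(F_J,N_{\chi}\otimes\Omega_{F_J}^{j-1-a})\neq0$ for some
$0\leq b\leq a$. The definition of $c$ forces $a=b$, and this
contradicts the minimality of $j$. So the class survives, and
$t_J(\chi)\geq c$.
\end{proof}

Say that a weight $\lambda$ is \emph{$J$-admissible} if
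$\lambda+\sum_{\alpha\in J}\theta_{\alpha}\alpha$ is strictly dominant
for some $\theta_{\alpha}\in[0,1]$. We may then take the
$\theta_{\alpha}$ rational and less than $1$.

\begin{lemma}\label{lem:even}
If $\lambda$ is $J$-admissible, then $t_J(\lambda)$ is even.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Choose the $\theta_{\alpha}$ as above, and
write
$$
\lambda+\sum_{\alpha\in J}\theta_{\alpha}\alpha
=\chi+\sum_{\alpha\in J}e_{\alpha}\alpha,
$$
where $\chi$ is a rational weight orthogonal to $J$. The $e_{\alpha}$
are non-negative, since the inverse of a Cartan matrix has
non-negative entries. As distinct simple roots pair non-positively,
$\chi$ is dominant.

Apply Lemma~\ref{lem:chain} on $X_J$, with $\Gamma=0$ and
$E=\sum e_{\alpha}D_{\alpha}$. Each $S_l$ is some
$X_{J\setminus\{\alpha\}}$, and the weight of $L_l$ is then
$(J\setminus\{\alpha\})$-admissible. By induction and
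Lemma~\ref{lem:res}(iii), it suffices to show that $t_J(\lambda')$ is
even, where $L_{\lambda'}$ is the last term of the chain. We have
$$
\lambda'+\sum_{\alpha\in J}\theta'_{\alpha}\alpha=\chi,
\qquad 0\leq\theta'_{\alpha}<1.
$$
Assume that $t_J(\lambda')\neq-\infty$. By Proposition~\ref{prop:fib},
$\chi$ is integral, and $N_{\chi}$ is an equivariant subquotient of
some
$R^b\pi_{J*}\big(L_{\lambda'}\otimes\Omega^a_{X_J/F_J}(\log\partial_J)\big)$.
The scheme-theoretic centre of the simply connected cover of
$K\times K$ acts trivially on $X$. It therefore acts on $N_{\chi}$ and
on $L_{\lambda'}$ by the same character. So $\chi-\lambda'$ lies in the
root lattice, and all the $\theta'_{\alpha}$ vanish. Thus
$\lambda'=\chi$, and Lemma~\ref{lem:square} applies.
\end{proof}

\begin{proposition}\label{prop:flag}
For any nef line bundle $M$ on a flag variety $F$, we have
$t(F,0;M)\leq0$.
\end{proposition}

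\begin{proof}
The bundle $M$ is the pull-back of an ample line bundle on a smaller
flag variety. By Proposition~\ref{prop:fib}, we may thus assume that
$F=K/P_J$ and $M=M_{\chi}$, where $\chi$ is dominant and $J$ is the set
of all simple roots orthogonal to $\chi$.

Let $\alpha\in I\subset\Delta$, and let $\lambda$ be
$(I\setminus\{\alpha\})$-admissible. Then $\lambda-\alpha$ is
$I$-admissible. So Lemmas~\ref{lem:even} and \ref{lem:res}(iii) give
\begin{equation}\label{eqn:max}
t_I(\lambda)=\max\big(t_I(\lambda-\alpha),\,
t_{I\setminus\{\alpha\}}(\lambda)\big).
\end{equation}
Let $\delta_I$ be the sum of the positive roots in the span of $I$.
For a small rational $\eps>0$, the weight $\chi+\eps\delta_J$ is
strictly dominant. Hence $\chi$ is $I$-admissible for all $I\supset J$,
and (\ref{eqn:max}) yields $t_J(\chi)\leq t_{\Delta}(\chi)$.

Next, let $m\geq1$. Apply Lemma~\ref{lem:chain} on $X$ to
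$L_{\chi+m\delta_{\Delta}}$, taking for $\Theta$ and $E$ the boundary
divisors of classes $\eps\delta_J$ and $m\delta_{\Delta}$. The chain
ends with $L_{\chi}$, and (\ref{eqn:max}) applies at each step. So
$t_{\Delta}(\chi)\leq t_{\Delta}(\chi+m\delta_{\Delta})$. For $m\gg0$,
the last number is at most $0$ by Serre vanishing. We conclude by
Lemma~\ref{lem:square}.
\end{proof}

\subsection{The linear case}

For $\Theta\in[0,1]^D$, let $s(\Theta)$ be the largest number of
components of $\lfloor\Theta\rfloor$ passing through one point. In
particular, $s(\Theta)=0$ if $\Theta\in[0,1)^D$.

\begin{theorem}\label{thm:lin}
Let $(X,D)$ be homogeneous under a linear algebraic group $G$. Let
$D'$ be a divisor with $0\leq D'\leq D$, let $\Theta\in[0,1]^{D'}$,
and let $L$ be a line bundle such that $L+\Theta$ is nef. Then
$t(X,D';L)\leq s(\Theta)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We prove by induction on $\dim X$ that
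$t(X,D;L)\leq0$ whenever
$$
\cA:=L+\Theta+\pi'^*\Gamma \quad\text{is ample},
$$
where $\Theta\in[0,1]^D$, the map $\pi'$ is an equivariant morphism to
a flag variety, and $\Gamma$ is small.

Since ampleness is open, we may assume that $\Theta\in(0,1)^D$. Take
$u,\pi,N,E,C$ as in Proposition~\ref{prop:dec}, and put
$\Xi:=u^*\Theta-\eps C$ for a small $\eps>0$. Along each component of
$\hD$, the coefficient of $\Xi$ is positive and smaller than that of
$u^*D$. So Lemma~\ref{lem:bir} applies to $R=\lfloor\Xi\rfloor$. We may
therefore replace $(X,D,L,\Theta,E)$ with
$$
\big(\hX,\ \hD,\ (u^*L)(R),\ \Xi-R,\ E-\eps C\big).
$$
Now $\Theta\in[0,1)^D$, the class $\cA$ is still ample, and
$\cA=\pi^*N+E$ with $E$ effective and supported on $D$.

Consider the chain of Lemma~\ref{lem:chain}. By the induction
assumption, $t(S_l,D_{S_l};L_l)\leq0$ for all $l<m$. The last term
satisfies
$$
L_m+\Theta'+\pi'^*\Gamma=\pi^*N,
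$$
where $\Theta'$ is the fractional part of $\Theta-E$. Hence
$t(X,D;L_m)\leq0$, by Lemma~\ref{lem:fix} and
Propositions~\ref{prop:fib} and \ref{prop:flag}.
Lemma~\ref{lem:res}(iii) then gives $t(X,D;L)\leq0$.

\smallskip

\emph{Step 2.} We prove the theorem for $D'=D$ and
$\Theta\in[0,1)^D$. By Lemma~\ref{lem:bir}, we may pass to any toroidal
modification $u$, replacing $L$ with
$(u^*L)(\lfloor u^*\Theta\rfloor)$ and $\Theta$ with the fractional
part of $u^*\Theta$. By Lemma~\ref{lem:mod} and
Proposition~\ref{prop:dec}, we may thus assume that $X$ has an ample
class $\pi'^*N'+E'$, where $\pi'$ is an equivariant morphism to a flag
variety and $E'$ is effective and supported on $D$. Then
$$
L+(\Theta+\eps E')+\pi'^*(\eps N')
$$
is ample for $\eps>0$, and Step~1 applies for small $\eps$.

\smallskip

\emph{Step 3.} Let $D'$ be arbitrary and $\Theta\in[0,1)^{D'}$. If $S$
is a component of $D-D'$, then Lemma~\ref{lem:res}(i) gives
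$$
t(X,D';L)\leq\max\big(t(X,D'+S;L),\,t(S,D'|_S;L)\big).
$$
We conclude by induction on $\dim X$ and on the number of components
of $D-D'$.

Finally, let $\Theta\in[0,1]^{D'}$ and let $S$ be a component of
$\lfloor\Theta\rfloor$. Then $L(S)+(\Theta-S)$ is nef. Moreover,
$s(\Theta-S)\leq s(\Theta)$ and
$s\big((\Theta-S)|_S\big)\leq s(\Theta)-1$. So the theorem follows
from Lemma~\ref{lem:res}(ii) applied to $L(S)$, by induction on
$\dim X$ and on the number of components of $\lfloor\Theta\rfloor$.
\end{proof}

Let $\cR_X$ be the kernel of $\cO_X\otimes\fg\to T_X(-\log D)$. The
first assertion below was proved in \cite[Thm.~3.3.1]{Bri09} over
$\bC$, when $X_0$ is proper over an affine variety.

\begin{corollary}\label{cor:lin}
Let $(X,D)$ be homogeneous under a linear algebraic group $G$.

\smallskip\noindent
{\rm (i)} If $L$ is nef, then $H^i(X,L\otimes S^j\cR_X^{\vee})=0$ for
all $i\geq1$ and $j\geq0$.

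\smallskip\noindent
{\rm (ii)} Let $Z$ be any complete nonsingular $G$-variety with open
orbit $X_0$, and $L$ a nef line bundle on $Z$. Then
$H^i(Z,L\otimes\Omega_Z^j)=0$ for $i>j$.

\smallskip\noindent
{\rm (iii)} Let $X$ be projective, let $b\geq0$, and let $L$ be any
line bundle whose stable base locus has dimension at most $b$. Then
$H^i\big(X,L\otimes\Omega_X^j(\log D)\big)=0$ for $i>\max(j,b)$, and
$H^i(X,L\otimes\Omega_X^j)=0$ for $i>j+b$.
\end{corollary}

\begin{proof}
(i) The Koszul resolution of $S^j\cR_X^{\vee}$ has
$\Omega_X^a(\log D)\otimes S^{j-a}\fg^*$ in homological degree $a$.
Tensor it with $L$ and apply Theorem~\ref{thm:lin}.

(ii) By Lemma~\ref{lem:mod}, a toroidal modification of $X$ maps
birationally onto $Z$. Apply Theorem~\ref{thm:lin} with $D'=0$, and
Lemma~\ref{lem:bir}.

(iii) We may assume that $b<\dim X$. Resolving the base ideal of a
suitable power of $L$, we get a toroidal modification $u$ and an
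effective $\bQ$-divisor $E$ supported on $\hD$, lying over the stable
base locus, such that $u^*L-E$ is nef. For every nef line bundle $M$
on $X$, Theorem~\ref{thm:lin} applies to
$u^*(L\otimes M)(-\lceil E\rceil)$, with $\Theta=\lceil E\rceil-E$.
Taking $j=0$ and $M$ sufficiently ample, we find that
$R^iu_*\cO_{\hX}(-\lceil E\rceil)=0$ for $i\geq1$. Put
$\cJ:=u_*\cO_{\hX}(-\lceil E\rceil)$. Taking $M$ trivial, we then
obtain $H^i\big(X,\cJ\otimes L\otimes\Omega_X^j(\log D)\big)=0$ for
$i>j$. The support of $\cO_X/\cJ$ has dimension at most $b$, which
gives the first assertion. The assumption on $L$ passes to the
components of $D$, so the second one follows from
Lemma~\ref{lem:res}(i) by induction.
\end{proof}

\subsection{The general case}

Let $(X,D)$ be homogeneous under an arbitrary connected algebraic
group $G$. We may assume that the action is faithful. We first check
that the description of the Albanese morphism in
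\cite[Prop.~2.4.1]{Bri07} holds in any characteristic.

Let $G_{\aff}$ be the largest connected linear subgroup of $G$, and
$C$ the reduced neutral component of the centre of $G$. By theorems of
Chevalley and Rosenlicht, $G/G_{\aff}$ is an abelian variety and
$G=C\,G_{\aff}$. The isotropy group $H$ of a point of $X_0$ is smooth.
It is also affine, since it acts faithfully on some infinitesimal
neighbourhood of that point. So $I:=G_{\aff}H$ has neutral component
$G_{\aff}$, and $A:=G/I$ is an abelian variety with Lie algebra
$\fg/\fg_{\aff}$.

By Weil's extension theorem, $G/H\to A$ extends to an equivariant
morphism $\alpha:X\to A$. Thus $X=G\times^IY$, where the fibre $Y$ is
nonsingular. It is irreducible, because the $G_{\aff}$-orbit $I/H$ is
dense in it. It follows that $\alpha$ is the Albanese morphism. The
kernel of $T_X(-\log D)\to\alpha^*T_A$ is generated by $\fg_{\aff}$, so
$(Y,D|_Y)$ is homogeneous under $G_{\aff}$.

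\begin{lemma}\label{lem:alb}
Every line bundle $L$ on $X$ can be written as
$\alpha^*M\otimes L_0$, where $z^*L_0\cong L_0$ for all $z\in C$, in
such a way that the following holds. If $L+\Theta$ is nef
(resp.~ample) for some $\bQ$-divisor $\Theta$ supported on $D$, then
$M$ is nef (resp.~ample).
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $G_{\aff}$. The group $C$ commutes with
$T$ and acts transitively on $A$. So $X^T$ is finite and \'etale over
$A$, by Lemma~\ref{lem:fix}. Fix a general one-parameter subgroup of
$T$, and consider the points of $X^T$ at which all its weights on the
tangent space to the fibre are positive. They form an open and closed
$C$-stable subset of $X^T$. It meets each fibre in one point, the
centre of the open Bia\l ynicki-Birula cell. Hence it is the image of
a $C$-equivariant section $\sigma$ of $\alpha$.

Put $M:=\sigma^*L$ and $L_0:=L\otimes\alpha^*M^{-1}$. For $z\in C$, the
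line bundle $z^*L_0\otimes L_0^{-1}$ is algebraically trivial. It is
trivial on the fibres of $\alpha$, as $H^1(Y,\cO_Y)=0$ by
Theorem~\ref{thm:lin}, and it is trivial along $\sigma$. By the seesaw
theorem, it is trivial. Finally, for each component $S$ of $D$, the
bundle $\sigma^*\cO_X(S)$ is invariant under translations, and hence
numerically trivial. So $M$ is numerically equivalent to
$\sigma^*(L+\Theta)$.
\end{proof}

Let $K(M)\subset A$ be the group of translations that preserve the
class of $M$, and put
$$
d(L):=\dim K(M).
$$
By Lemma~\ref{lem:alb}, $K(M)$ is the image of the stabiliser of the
class of $L$ in $C$. Since $G_{\aff}$ acts trivially on $\Pic(X)$,
this agrees with the definition in the introduction. Over $\bC$, the
group $K(M)$ is the one denoted by $K(L)$ in \cite{Bri09}.

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a homogeneous pair over an algebraically closed field
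of any characteristic. Let $D'$ be a divisor with $0\leq D'\leq D$,
let $\Theta\in[0,1]^{D'}$, and let $L$ be a line bundle on $X$.

\smallskip\noindent
{\rm (i)} If $L+\Theta$ is nef, then
$$
H^i\big(X,L\otimes\Omega_X^j(\log D')\big)=0
\qquad\big(i>j+d(L)+s(\Theta)\big).
$$
If $L+\Theta$ is ample, this vanishing holds for all $i>j$.

\smallskip\noindent
{\rm (ii)} If $L$ is nef, then $H^i(X,L\otimes\Omega_X^j)=0$ for all
$i>j+d(L)$, and $H^{d(L)}(X,L\otimes P)\neq0$ for some algebraically
trivial line bundle $P$. If $L$ is nef and big, then $d(L)=0$.
\end{theorem}

\begin{proof}
Write $L=\alpha^*M\otimes L_0$ as in Lemma~\ref{lem:alb}, and
$d:=d(L)$. We use two facts on abelian varieties, both valid in any
characteristic. First, a vector bundle which is isomorphic to all its
translates is an iterated extension of algebraically trivial line
bundles \cite[Thm.~4.17]{Mu78}. Second, since $M$ is nef,
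$H^c(A,M\otimes P)=0$ for all $c>d$ and $P\in\Pic^0(A)$, while
$H^d(A,M\otimes P)\neq0$ for some such $P$. Indeed, $M$ is
algebraically equivalent to the pull-back of an ample line bundle on
$A/K(M)^0$; see \cite{Ke70}.

(i) Consider the coherent sheaves
$$
\cE^{a,b}:=R^b\alpha_*\big(L_0\otimes\Omega_{X/A}^a(\log D')\big).
$$
Each of them is isomorphic to all its translates, and hence is locally
free. So $H^c(A,M\otimes\cE^{a,b})=0$ for $c>d$. By
Theorem~\ref{thm:lin} on the fibres, $\cE^{a,b}=0$ for
$b>a+s(\Theta)$. Now $\Omega_X^j(\log D')$ has a filtration whose
quotients are sums of copies of $\Omega_{X/A}^a(\log D')$, with
$a\leq j$. So the nef case follows from the Leray spectral sequence.
If $L+\Theta$ is ample, then $d=0$, and we may replace $\Theta$ with
$(1-\eps)\Theta$.

(ii) The vanishing is a special case of (i). We claim that
$H^0(Y,L)\neq0$. To see this, we may assume that $Y$ is projective, by
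Lemma~\ref{lem:mod}. Let $U\subset Y$ be an open Bia\l ynicki-Birula
cell. As $U$ is an affine space, every line bundle on $Y$ is
represented by a unique divisor supported outside $U$, and this
divisor depends additively on the bundle. It is effective for a very
ample bundle, since a $T$-eigensection which is non-zero at the centre
of $U$ has no zero in $U$. By passing to the limit, it is effective
for a nef bundle. This proves the claim.

Thus $\cE^{0,0}\neq0$, whereas $\cE^{0,b}=0$ for $b\geq1$. Let $P_1$ be
the last quotient in a filtration of $\cE^{0,0}$ by algebraically
trivial line bundles. For any $P\in\Pic^0(A)$, the map
$$
H^d(X,L\otimes\alpha^*P)=H^d(A,M\otimes\cE^{0,0}\otimes P)
\to H^d(A,M\otimes P_1\otimes P)
$$
is surjective, and its target is non-zero for a suitable $P$.

The same filtration for the powers of $L$ gives
$$
h^0(X,L^m)\leq h^0(Y,L^m)\cdot\max_P h^0(A,M^m\otimes P)
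=O(m^{\dim X-d}).
$$
Hence $d=0$ if $L$ is big.
\end{proof}

\begin{remarks}
(i) Let $L$ be nef. Apply Theorem~\ref{thm:main} to $L(-D')$ and
$\Theta=D'$. By Serre duality,
$$
H^i\big(X,L^{-1}\otimes\Omega_X^j(\log D')\big)=0
\qquad\big(i<j-d(L)-s(D')\big),
$$
and $i<j$ suffices if $L$ is ample. Over $\bC$ we have $d(L)\leq q$
and $s(D')\leq r$, so this contains all of \cite[Thm.~3.4.5]{Bri09}.
For $D'=D$, a finer bound on these particular groups is given over
$\bC$ in \cite[Thm.~3.4.3]{Bri09}. We do not extend that bound to
positive characteristic.

\smallskip\noindent
(ii) Homogeneity is a condition on the Lie algebra, and it makes the
isotropy groups smooth. We used this in Proposition~\ref{prop:dec}.
Transitivity on points would not suffice: projective homogeneous
spaces with non-reduced isotropy groups may carry ample line bundles
with non-zero higher cohomology (see \cite{HL93}).
\end{remarks}

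\end{document}
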